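\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\pf}{\noindent{\it proof}\hspace{0.3cm}}
\newcommand{\qed}{\hfill $q.e.d.$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\begin{center}
{\bf\LARGE Homogeneity of singular Riemannian foliations\\ in Lie groups and symmetric spaces\\[1mm] of compact type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

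\begin{center}{\bf Abstract}\end{center}
\begin{quote}\small
To a singular Riemannian foliation with closed leaves on a symmetric space of compact type we attach a subgroup of the Weyl group, the monodromy group of its normal vectors. We prove that the foliation is homogeneous whenever this subgroup is the whole Weyl group, provided the space is a Lie group or, more generally, has a reduced root system with multiplicities at most two. The foliation need not be polar, and its dimension and codimension are arbitrary. In particular, a single horizontal maximal flat through a regular point forces homogeneity. So does a single normal plane in general position.
\end{quote}

\section{Introduction}

The orbits of a compact group of isometries are equidistant, and one would like to know when equidistance alone produces the group. A {\it singular Riemannian foliation} is a smooth singular foliation such that a geodesic perpendicular to one leaf is perpendicular to every leaf it meets. In this paper all leaves are connected and closed. Leaves of maximal dimension, and their points, are called {\it regular}. The foliation is {\it homogeneous} if its leaves are the orbits of a group of isometries.

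The best understood case is that of the equifocal foliations of Terng and Thorbergsson \cite{TT}, where every normal space of a regular leaf is tangent to a flat. Br\"uck \cite{Br} showed that an equifocal submanifold is a partial tube with homogeneous fibres around each of its focal manifolds. She asked whether it is itself homogeneous when the space is irreducible and the codimension is at least two, and how homogeneity can be read off from a focal manifold. Christ \cite{Ch} answered the first question affirmatively, using \cite{HL}; see also \cite{GH}. By \cite{Ly} and \cite{Wi}, all nontrivial polar foliations of irreducible compact symmetric spaces of higher rank are equifocal.

Much less is known without polarity, already for Riemannian submersions from compact Lie groups (Grove's problem \cite[Problem 5.4]{Gr}). There, homogeneity was obtained for one-dimensional leaves by Munteanu \cite{Mu} and for totally geodesic leaves in a preprint of Speran\c{c}a \cite{Sp}. Kerin and Shankar \cite{KS} found inhomogeneous examples. Recently Lin, Mendes and Radeschi \cite{LMR} proved that singular Riemannian foliations with closed leaves on compact symmetric spaces are algebraic. We use their theorem to show that the foliations of a compact Lie group are homogeneous unless all their normal spaces are in special position.

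Let $N=G/K$ be a simply connected symmetric space of compact type with Weyl group $W$, and let $\fa$ be the tangent space of a maximal flat. We say that $N$ has {\it small multiplicities} if its root system is reduced and the centralizer of $\fa$ in $\mathfrak k$ is abelian. All root multiplicities are then $1$ or $2$. The irreducible spaces of this kind are the compact simple Lie groups, the spaces with $\mathrm{rk}\,N=\mathrm{rk}\,G$, the Grassmannians $Gr_n(\CC^{2n})$ and $Gr^+_n(\RR^{2n+2})$, and $E_6/SU(6)SU(2)$. Products are allowed.

A tangent vector of $N$ is conjugate to an element of $\fa$, which is unique up to $W$. Continue this element analytically over the complexified normal bundle of a foliation $\F$. The resulting monodromy group $W_\F\subset W$ will be called the {\it Weyl group of $\F$} (Definition \ref{weyl}). For $N=SU(n)$ it is the Galois group of the characteristic polynomial of the general normal vector. Our main result is:

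\medskip\noindent{\bf Theorem}\hspace{0.3cm}{\it Let $N$ have small multiplicities and let $\F$ be a singular Riemannian foliation of $N$ with closed leaves. If $W_\F=W$, then the leaves of $\F$ are the orbits of a closed connected subgroup of $G$.}\medskip

The hypothesis can be verified at one point:

\medskip\noindent{\bf Corollary}\hspace{0.3cm}{\it Let $N$ have small multiplicities. Each of the following conditions implies that $\F$ is homogeneous.
\begin{enumerate}
\item The normal space at one regular point contains the tangent space of a maximal flat.
\item The normal space at one regular point contains a plane in general position. Here ``general position'' refers to a fixed open and dense set of tangent $2$-planes which depends only on $N$.
\item One leaf is a point.
\end{enumerate}}

For an equifocal foliation whose codimension is the rank of $N$, condition 1 holds at every regular point, and the normal space equals the flat. So for these spaces we recover that case of Christ's theorem from a hypothesis at a single point, and we obtain the homogeneity of every refinement of such a foliation. Condition 3 extends Br\"uck's theorem on equifocal submanifolds which focalize to a point. Neither hypothesis of the Theorem can be omitted (see the examples in section 6). The case $W_\F\neq W$, which includes the equifocal foliations of smaller codimension, is not treated here.

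Several ideas come from elsewhere. The group $W_\F$ and the use of flats are modelled on Knop's little Weyl group of an algebraic action \cite{Kn}. Symbols are the horospherical contraction of \cite{Po}, and algebras of basic functions are handled as in \cite{MR} and \cite{LMR}. The frame of section 4 and the cocycle argument of section 5 follow the theory of Weyl structures in parabolic geometry \cite{CS}.

Section 2 fixes the notation. In section 3 we transfer the foliation to the complex flag manifold of $G$. In section 4 we show that it is compatible with the projective lines of each simple root, on the left and on the right separately if $N$ is a group. In section 5 we deduce that a canonical moving frame has basic coefficients. This yields the group in section 6.

\section{Preliminaries}

Throughout, $N=G/K$ has small multiplicities, $G$ is compact and simply connected, and $o=[K]$. Let $\theta$ be the involution, $\g=\mathfrak k\oplus\mathfrak p$ the Cartan decomposition and $r=\dim\fa$. A superscript $c$ denotes complexification. We identify $\g^c$ with its dual by a $\theta$-invariant and $\Ad$-invariant inner product inducing the metric. Let $\mathfrak m$ be the centralizer of $\fa$ in $\mathfrak k$. Then $\ft=\fa\oplus\mathfrak m$ is the Lie algebra of a maximal torus $T$. We put $M=T\cap K$.

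An open chamber $\fa^+$ determines positive roots of $\g^c$, subalgebras $\fn,\fn^-$, and a Borel subgroup $B=T^cU$. For a positive root $\gamma$ let $e_\gamma,f_\gamma,h_\gamma$ be an $\mathfrak{sl}_2$-triple. The letters $\alpha,\beta$ denote simple roots. For a weight $\mu$ we put $\bar\mu=-\mu\circ\theta$ and $\mu_\alpha=\mu(h_\alpha)$. The weights with $\mu=\bar\mu$ are regarded as linear forms on $\fa$. Our assumption on $N$ has these consequences:
\begin{itemize}
\item The bar is an automorphism of the Dynkin diagram, and $\bar\alpha$ is equal or orthogonal to $\alpha$.
\item Two positive roots $\gamma,\gamma'$ have proportional restrictions to $\fa$ only if $\gamma'\in\{\gamma,\bar\gamma\}$.
\item $W$ is generated by the $s_\alpha$ with $\alpha=\bar\alpha$ and the $s_\alpha s_{\bar\alpha}$ with $\alpha\ne\bar\alpha$.
\item $\dim N=r+\dim_\CC G^c/B$.
\end{itemize}

Let $R=\CC[N^c]$ be the algebra of $G$-finite functions on $N$. Then $R=\bigoplus R_\lambda$, where $\lambda=\bar\lambda$ runs through the highest weights of the irreducible modules $V_\lambda$ with a $K$-fixed vector $v_K\neq0$. The space $R_\lambda$ consists of the functions $u(go)=\ell(gv_K)$, $\ell\in V_\lambda^*$. The component $v_\lambda$ of weight $\lambda$ of $v_K$ is nonzero (see \cite[Ch.~V, \S4]{He}). The {\it symbol} of $u$ is the function
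\begin{equation}\label{symbol}
u^\infty(g)=\ell(gv_\lambda)=\lim_{s\to\infty}e^{-s\lambda(Y)}u(g\exp(sY)o),
\end{equation}
where $Y\in i\fa$ satisfies $\alpha(Y)>0$ for all $\alpha$. It is a regular function on $G^c/U$ of {\it weight} $\lambda$, that is, $u^\infty(gt)=e^{\lambda}(t)u^\infty(g)$ for $t\in T^c$. The map $u\mapsto u^\infty$ is injective and $G$-equivariant. The product of the symbols of $u\in R_\lambda$ and $u'\in R_\mu$ is the symbol of the $R_{\lambda+\mu}$-component of $uu'$. All other components of $uu'$ have lower weight.

Now let $\F$ be a singular Riemannian foliation of $N$ with closed leaves and codimension $k$. Let $A\subset R$ be the algebra of functions which are constant on the leaves, and let $\Av$ be the operator of averaging over regular leaves.

\begin{theorem}[Lin, Mendes, Radeschi \cite{LMR}]\label{lmr}
The mean curvature of the regular leaves is basic. The operator $\Av$ commutes with the Laplacian and projects $R$ onto $A$. Finitely many elements of $A$ separate the leaves.
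\end{theorem}

The principal leaves fill an open and dense set $N_0$, on which they are the fibres of a proper Riemannian submersion. Let $\Hh\to N_0$ be their normal bundle. By Theorem \ref{lmr}, the gradients of the real elements of $A$ span $\Hh$ over an open and dense subset. So $A$ has transcendence degree $k$. The gradients span an algebraic vector bundle $\Hh^c$ of rank $k$ over a Zariski open set $N'\subset N^c$, and this bundle complexifies $\Hh$ over $N_0\cap N'$.

A tangent vector $g_*X$, $X\in\mathfrak p^c$, determines the infinitesimal transvection $\Ad_gX\in\g^c$. Let $Z\subset\g^c$ be the Zariski closure of the image of $\Hh^c$. It is irreducible. The maps
\[
G^c/M^c\times\fa^c_{reg}\to TN^c,\qquad G^c/T^c\times\fa^c_{reg}\to\g^c,
\]
given by $g_*X$ and $\Ad_gX$, are Galois coverings of their images with group $W$. Let $\tilde\Hh$ and $\tilde Z$ be the preimages of $\Hh^c$ and $Z$. Then $\tilde\Hh$ is smooth and has dense image in $\tilde Z$. The group $W$ permutes the irreducible components of each of them transitively.

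\begin{definition}\label{weyl}{\rm
If $\tilde Z\ne\emptyset$, the {\it Weyl group} $W_\F$ is the stabilizer in $W$ of an irreducible component of $\tilde Z$. Thus $W_\F=W$ means that $\tilde Z$ is nonempty and irreducible.}
\end{definition}

\section{Construction of the algebra of symbols}

In this section we only assume:

\medskip\noindent(D)\quad For no nonzero character $\eta$ of the torus $\exp\fa$ does the polynomial $\prod_{w\in W}\eta(wX)$ vanish identically on $\tilde Z$.\medskip

This follows from $W_\F=W$. Indeed, if the product vanishes on the irreducible variety $\tilde Z$, then one factor vanishes, and by $W$-invariance all of them do. But the span of $W\eta$ contains a restricted root, while $X$ is regular.

We identify $\Omega=\{(gM,X)\in G/M\times\fa^+\mid g_*X\in\Hh\}$ with an open and dense subset of $\Hh$. By (D) and Baire's theorem, the points of $\Omega$ for which $\exp\RR X$ is dense in $\exp\fa$ are dense in $\Omega$. We call them {\it generic}.

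\begin{lemma}\label{flats}
{\rm(a)} If $(gM,X)\in\Omega$, then $(g\exp(Y)M,X)\in\Omega$ for small $Y\in\fa$.

{\rm(b)} If a basic normal field along a principal leaf takes one value $(gM,X)$ in $\Omega$, then all its values lie in $\Omega$ and have the same $X$.

{\rm(c)} Every nonempty open subset of $\Omega$ has Zariski dense image in $G/T=G^c/B$.
\end{lemma}

\pf At a generic point, $(g\exp Y)_*X$ is a limit of tangent vectors of the geodesic $g\exp(tX)o$. These are normal to the leaves. This proves (a) at generic points, and then everywhere by continuity.

The Liouville form on $G/M\times\fa^+\subset TN$ is $\langle X,g^{-1}dg\rangle$. So right translation by $\exp(tY)$ is the Hamiltonian flow of the function $\langle X,Y\rangle$. The submanifold $\Hh$ is coisotropic, and the leaves of its kernel foliation are the images of the basic normal fields. By (a) the Hamiltonian field of $\langle X,Y\rangle$ is tangent to $\Hh$. Hence this function is constant along the kernel foliation. Since the leaves of $\F$ are connected, (b) follows.

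Let $P\subset\ft^\bot\cong T_{gT}(G/T)$ be the image of a tangent space of $\Omega$. Let $y\in\ft^\bot$ satisfy $\langle X,[y,P]\rangle=0$. Then $(y,0)$ is symplectically orthogonal to $T\Omega$, so it is tangent to $\Omega$, and $y\in P$. Thus $P$ is coisotropic for the form $\langle X,[\cdot,\cdot]\rangle$, which is a K\"ahler form up to sign because $X\in\fa^+$. Therefore $P$ spans the tangent space over $\CC$. So the image of $\Omega$ contains a maximal totally real submanifold near each of its points, which proves (c). \qed

\begin{lemma}\label{graded}
$\Av(R_\lambda)\subset R_\lambda$. In particular $A=\bigoplus(A\cap R_\lambda)$.
\end{lemma}

\pf Let $u\in R_\lambda$ and $\Av u=\sum u_\mu$ with $u_\mu\in R_\mu$. All $\mu$ which occur have the same Laplace eigenvalue as $\lambda$. The eigenvalue is strictly monotone in the dominance order. So none of these $\mu$ is the restriction to $\fa$ of a weight of $V_\nu$, if $\nu\neq\mu$ has the same eigenvalue.

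Let $(gM,X)\in\Omega$ be generic and let $\xi$ be the basic normal field through $g_*X$ along the leaf $L$. Since the mean curvature is basic, the map $y\mapsto\exp t\xi(y)$ from $L$ to a nearby leaf has constant Jacobian. Hence, for small $t$,
\[
\Av u\,(g\exp(tX)o)=\frac1{\mathrm{vol}\,L}\int_Lu(\exp t\xi(y))\,dy .
\]
By Lemma \ref{flats}(b), the right hand side is a linear combination of the functions $e^{t\gamma(X)}$, where $\gamma$ is a weight of $V_\lambda$. Distinct characters of $\exp\fa$ have distinct values at $X$. So on the left hand side the coefficient of $e^{t\mu(X)}$ is $u_\mu^\infty(g)$, and it must vanish for $\mu\ne\lambda$. By Lemma \ref{flats}(c) we get $u_\mu=0$. \qed

Let $S\subset\CC[G^c/U]$ be the span of the symbols of all $A\cap R_\lambda$. It is an algebra graded by weights. The algebra of all symbols is finitely generated, and $\Av$ induces an $S$-linear graded projection of it onto $S$. By Hilbert's argument from invariant theory, $S$ is finitely generated. Filter $A$ by the height of the weights. Then $S$ is the associated graded algebra, so it also has transcendence degree $k$.

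For a function $\psi$ on $G^c$ let $d\psi(g)\in\g^c$ be its differential, trivialized by left translations. If $\psi\in S$ has weight $\mu$, then $d\psi(g)\in\ft^c\oplus\fn$, with $\ft^c$-component $\psi(g)\mu$. Let $H_g$ be the span of all $d\psi(g)$, $\psi\in S$. It has dimension $k$ for $gB$ in a Zariski open set $\mathcal B'\subset G^c/B$. Let $\tilde Z_0$ be the closure of
\[
\{(gT^c,X)\in G^c/T^c\times\fa^c_{reg}\mid gB\in\mathcal B',\ X\in H_g\}.
\]

\begin{lemma}\label{boundary}
$\tilde Z_0$ is an irreducible component of $\tilde Z$. It is the closure of the image of every component of $\tilde\Hh$ which meets $\Omega$, and it dominates $G^c/B$. The weights of $S$ span the dual of $\fa$.
\end{lemma}

\pf The map $(gT^c,X)\mapsto(gB,\Ad_gX)$ identifies the set above with a Zariski open subset of the vector bundle over $\mathcal B'$ with fibres $\Ad_gH_g$. So if $\tilde Z_0$ is nonempty, it is irreducible of dimension $\dim G^c/B+k$ and dominates $G^c/B$.

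Let $(gM,X)\in\Omega$ with $gB\in\mathcal B'$. Choose $u_i\in A\cap R_{\lambda_i}$, $i=1,\dots,k$, whose symbols have independent differentials at $g$. Put $u_i^Y(g)=u_i(g\exp(Y)o)$. By Lemma \ref{flats}(a),
\[
X\wedge du_1^Y(g)\wedge\dots\wedge du_k^Y(g)=0
\]
for small $Y\in\fa$, hence for all $Y\in\fa^c$. Passing to the limit (\ref{symbol}) gives $X\in H_g$. By Lemma \ref{flats}(c) such points are dense in $\Omega$. So the image of $\Omega$ lies in $\tilde Z_0$.

Over $N'$, the set $\Omega$ is a maximal totally real submanifold of $\tilde\Hh$. So every component of $\tilde\Hh$ which meets $\Omega$ is mapped into $\tilde Z_0$. The fibres of this map have dimension at most $r$, and $\dim N+k-r=\dim\tilde Z_0$. Hence the image is dense, and $\tilde Z=\bigcup_w w\tilde Z_0$. Finally, $X\in H_g$ lies in the span of the weights of $S$. By (D) this span is everything. \qed

\section{The simple roots}

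From now on we assume $W_\F=W$, so that $\tilde Z=\tilde Z_0$.

\subsection{Definition of the frame}

Let $\phi$ be the product of a finite set of nonzero homogeneous generators of $S$, and let $\lambda$ be its weight. By Lemma \ref{boundary}, $\lambda_\alpha>0$ for all $\alpha$. The elements of $\g^c$ act on functions as left invariant vector fields. We define
\[
\G=\{g\in G^c\mid\phi(g)\ne0,\ f_\gamma\phi(g)=0\text{ for all }\gamma>0\}.
\]
Since $\lambda$ is regular, $U$ acts simply transitively on $\lambda+\fn$. So $\G$ is mapped isomorphically onto the set $\{\phi\neq0\}\subset G^c/U$. It is invariant under right translations by $T^c$.

Let $\mathcal K$ be an algebraic closure of the function field of $G^c/U$. We regard its elements either as algebraic functions on $\G$, or as algebraic functions on $G^c$ which are annihilated by $\fn$. Derivations extend uniquely to $\mathcal K$. A derivation which maps a subfield into an algebraically closed subfield containing it does the same to the algebraic closure of that subfield.

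Let $\omega=g^{-1}dg$. For $y\in\fn^-$ there is a unique vector field $D_y$ on $\G$ with
\[
\omega(D_y)=y+Q(y),\qquad Q(y)\in\fn .
\]
We write $D_\alpha=D_{f_\alpha}$ and $Q(f_\gamma)=\sum Q_{\gamma\gamma'}e_{\gamma'}$. Note that $D_y\phi=0$. If $\eta\in\mathcal K$ has weight $\mu$, then on $\G$ we have $D_\alpha\eta=f_\alpha\eta$ and
\begin{align}
D_\alpha(f_\beta\eta)&=f_\alpha f_\beta\eta+\mu_\beta Q_{\alpha\beta}\,\eta,\label{two}\\
D_\alpha(f_\alpha^j\eta)&=f_\alpha^{j+1}\eta+j(\mu_\alpha-j+1)Q_{\alpha\alpha}\,f_\alpha^{j-1}\eta.\label{rec}
\end{align}
If $\mu_\alpha$ is a nonnegative integer, then $f_\alpha^{\mu_\alpha+1}\eta$ is again annihilated by $\fn$.

The closures of the curves $x\mapsto g\exp(xf_\alpha)B$ are called {\it $\alpha$-lines}. A regular function of weight $\mu$ restricts to a binary form of degree $\mu_\alpha$ on each of them. If $\alpha\neq\bar\alpha$, the $\alpha$-lines and the $\bar\alpha$-lines rule surfaces $\mathbb P^1\times\mathbb P^1$, which we call {\it residues}.

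\subsection{Hessians}

Let $\psi\in S$ have weight $\mu$ with $\mu_\alpha>0$, and put $\chi=\psi^{1/\mu_\alpha}$. We define elements of $\mathcal K$ by
\[
P_\alpha(\psi)=\frac{f_\alpha^2\chi}{\chi},\qquad p_\alpha(\psi)=f_\alpha f_{\bar\alpha}\log\chi\quad(\alpha\ne\bar\alpha).
\]
They have weights $-2\alpha$ and $-\alpha-\bar\alpha$, and they do not change if $\psi$ is replaced by a power. The function $\psi^2P_\alpha(\psi)$ is regular. It is the Hessian of $\psi$ along the $\alpha$-lines. We abbreviate $P_\alpha=P_\alpha(\phi)$, $p_\alpha=p_\alpha(\phi)$ and $\varphi_\alpha=\phi^{1/\lambda_\alpha}$. By (\ref{two}),
\begin{equation}\label{QP}
Q_{\alpha\alpha}=-P_\alpha,\qquad Q_{\alpha\bar\alpha}=-p_\alpha\quad(\alpha\neq\bar\alpha).
\end{equation}

\begin{lemma}\label{hess}
If $\alpha=\bar\alpha$, then $P_\alpha(\psi)\in S[\psi^{-1}]$. If $\alpha\ne\bar\alpha$, then $p_\alpha(\psi)$ and $P_\alpha(\psi)P_{\bar\alpha}(\psi)$ lie in $S[\psi^{-1}]$.
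\end{lemma}

\pf After passing to a power we may assume $d:=\mu_\alpha\geq2$. Let $\psi=u^\infty$ with $u=\ell(\,\cdot\,v_K)\in A\cap R_\mu$. On $V_\mu\otimes V_\mu$ consider
\[
\tau^1_\alpha=f_\alpha\otimes1-1\otimes f_\alpha,\qquad
\tau^2_\alpha=f_\alpha^2\otimes1+1\otimes f_\alpha^2-2\,\tfrac{d-1}{d}\,f_\alpha\otimes f_\alpha .
\]
Let $w$ be the image of $v_\mu\otimes v_\mu$ under $\tau^2_\alpha$ if $\alpha=\bar\alpha$, and under $\tau^n_\alpha\tau^n_{\bar\alpha}$, $n\in\{1,2\}$, otherwise. By the Clebsch--Gordan formula, $w$ is the only highest weight vector of its weight, up to a scalar.

We claim that $v_K\otimes v_K$ is not orthogonal to $w$. The roots $\alpha,\bar\alpha$ generate a $\theta$-stable subalgebra whose symmetric space is $S^2$ or $S^3$. Let $V'\subset V_\mu$ be the module which $v_\mu$ generates under this subalgebra. Then $w\in V'\otimes V'$, and the projection $v'$ of $v_K$ to $V'$ is a nonzero zonal harmonic. On $S^2$ and $S^3$, the square of a zonal harmonic of degree $j$ has nonzero components in all degrees $2j,2j-2,\dots,0$. So $v'\otimes v'$ has a nonzero component in the module generated by $w$. This component is a spherical vector, so it is not orthogonal to $w$.

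Therefore $\Psi(g)=(\ell\otimes\ell)(gw)$ is a nonzero multiple of the symbol of a component of $u^2$. By Lemma \ref{graded}, $\Psi\in S$. As $\Psi$ is $U$-invariant, we may evaluate it at a point where $f_\alpha\psi=f_{\bar\alpha}\psi=0$. Write $P=P_\alpha(\psi)$, $\bar P=P_{\bar\alpha}(\psi)$ and $p=p_\alpha(\psi)$. In the three cases $\Psi/\psi^2$ equals
\[
2dP,\qquad 2dp,\qquad 4d^2P\bar P+\big(4d^2+4(d-1)^2\big)p^2+2d\,f_\alpha^2f_{\bar\alpha}^2\log\chi .
\]
The first two give the assertions on $P$ and $p$. Replacing $\psi$ by its powers changes $d$ but not $\chi$. So the coefficient $4P\bar P+8p^2$ of $d^2$ in the third expression lies in $S[\psi^{-1}]$ as well. \qed

The next lemma is the place where the monodromy is used.

\begin{lemma}\label{types}
For every simple root $\alpha$ one of the following holds.

{\rm(i)} $P_\alpha\ne0$ and $P_{\bar\alpha}\ne0$.

{\rm(ii)} $\alpha\ne\bar\alpha$, and on a general residue $\phi$ is a power of a nondegenerate bilinear form. In this case $P_\alpha=P_{\bar\alpha}=0$ and $p_\alpha\neq0$.
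\end{lemma}

\pf Suppose that (i) fails, say $P_\alpha=0$. Then $\phi$ is a power of a linear form on a general $\alpha$-line. Every generator of $S$ divides $\phi$. So every homogeneous $\psi\in S$ is a multiple of a power of the same linear form. If $\psi$ has weight $\mu$, this gives $f_\alpha\log\psi=\mu_\alpha f_\alpha\log\varphi_\alpha$ on $G^c$.

Let $(gT^c,X)\in\tilde Z_0$ be general. Then $X$ is a linear combination of differentials $d\log\psi(g)$. Pairing with $f_\alpha$ gives
\[
0=\langle X,f_\alpha\rangle=\langle X,h_\alpha\rangle\,(f_\alpha\log\varphi_\alpha)(g).
\]
As $X$ is regular, $f_\alpha\phi(g)=0$. So the polynomial $\phi(g\exp xf_\alpha)$ is constant, and the zero of $\phi$ on this line is $gs_\alpha B$.

If $\alpha=\bar\alpha$, then $\phi$ vanishes on the image of $s_\alpha\tilde Z_0$ in $G^c/B$. This is impossible, because $s_\alpha\tilde Z_0=\tilde Z_0$ dominates $G^c/B$. So $\alpha\neq\bar\alpha$. On a general residue $\phi$ has bidegree $(d,d)$, where $d=\lambda_\alpha$. It is divisible by $q^d$, where $q$ is irreducible of bidegree $(1,\epsilon)$. Hence $\epsilon\le1$. If $\epsilon=0$, then $\phi$ also vanishes at $gs_\alpha s_{\bar\alpha}B$, which is impossible for the same reason. So $\epsilon=1$, and (ii) holds. \qed

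In case (i), Lemma \ref{hess} shows that the Hessian $\phi^2P_\alpha$ divides a nonzero homogeneous element of $S$ in the ring $\CC[G^c/U]$.

\subsection{The field of basic functions}

Let $\E_0\subset\E_\alpha\subset\E$ be the algebraic closures in $\mathcal K$ of the fields generated by $S$, by $S$ and $P_\alpha$, and by $S$ and all $P_\beta$, respectively. They are stable under $\ft^c$.

\begin{lemma}\label{stable}
$D_\alpha\E\subset\E$ for every simple root $\alpha$.
\end{lemma}

\pf It suffices to show $D_\alpha\log\vartheta\in\E$ for every homogeneous $\vartheta\in\CC[G^c/U]$ which divides a nonzero homogeneous $\psi\in S$. Indeed, the generators of $S$ and the nonzero Hessians $\phi^2P_\beta$ are of this kind.

In case (ii) of Lemma \ref{types}, both $\vartheta$ and $\phi$ are multiples of powers of the same bilinear form on a general residue. So $D_\alpha\phi=0$ implies $D_\alpha\vartheta=0$.

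Now assume (i), and drop the index $\alpha$ from $f,D,P,\varphi$. Let $\psi\in S$ have weight $\mu$, and put $l=\log\psi-\mu_\alpha\log\varphi$. For $t=n/(m\lambda_\alpha+n\mu_\alpha)$ with $m,n\geq 1$ we have
\[
P_\alpha(\phi^m\psi^n)=\frac{f^2(\varphi e^{tl})}{\varphi e^{tl}}=P+t\,D^2l+t^2(Dl)^2=:P^t .
\]
Let $\bar P^t$ be the corresponding polynomial for $\bar\alpha$, or $\bar P^t=1$ if $\alpha=\bar\alpha$. By Lemma \ref{hess}, $P^t\bar P^t\in\E_0$ for infinitely many $t$. So this nonzero polynomial in $t$ has its coefficients in $\E_0$, and hence also its roots. Its factor $P^t/P$ has constant term $1$. Therefore
\begin{equation}\label{ratios}
D^2l/P\in\E_0,\qquad (Dl)^2/P\in\E_0 .
\end{equation}
Since $Dl=D\log\psi$, it follows that $D\E_0\subset\E_\alpha$.

Next we show $DP\in\E_\alpha$. If $Dl\ne0$ for some $\psi$, then $P=(Dl)^2v$ with $v\in\E_0$, and the claim follows from (\ref{ratios}).

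Otherwise, every homogeneous $\psi\in S$ is a multiple of a power of $\varphi$ on a general $\alpha$-line. The Hessian $\phi^2P$ divides such a $\psi$, so it vanishes only at zeros of $\phi$ on this line. As $P\neq0$, there are at least two distinct zeros of $\phi$, and $P$ has a double pole at each of them. So $P$ has no zeros. Since $P$ has degree $-4$, there are exactly two poles. In an affine coordinate, $\varphi$ is a multiple of $(x-x_1)^s(x-x_2)^{1-s}$, where $0<s<1$ and $s\lambda_\alpha\in\mathbb Z$. With $z=(x-x_1)^{-1}-(x-x_2)^{-1}$ we get
\[
P=s(s-1)z^2,\qquad D\log P=f\log(P\varphi^4)=(4s-2)z .
\]
There are only finitely many possible values of $s$. So $(D\log P)^2$ is a constant multiple of $P$, and again $DP\in\E_\alpha$.

Thus $D\E_\alpha\subset\E_\alpha$. By (\ref{rec}) and (\ref{QP}), the restrictions to $\G$ of all $f^j\psi$ lie in $\E_\alpha$. So for $g\in\G$ the polynomial $\psi(g\exp xf)$ in $x$ has coefficients in $\E_\alpha$. The polynomial $\vartheta(g\exp xf)/\vartheta(g)$ divides it and has constant term $1$. Hence its coefficients lie in $\E_\alpha$, too. The coefficient of $x$ is $D\log\vartheta$. \qed

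We write $\equiv$ for congruence modulo $\E$ of functions on $\G$. Let $\eta\in\E$ have weight $\mu$. By Lemma \ref{stable} and (\ref{two})--(\ref{QP}),
\begin{equation}\label{cong}
f_\alpha^j\eta\equiv0,\qquad f_\alpha f_\beta\eta\equiv-\mu_\beta Q_{\alpha\beta}\,\eta .
\end{equation}

\section{A frame with basic coefficients}

We want to show that all $Q_{\gamma\gamma'}$ lie in $\E$. Adjacent simple roots need a separate argument.

\begin{lemma}\label{adjacent}
If $\alpha$ and $\beta$ are adjacent, then $Q_{\alpha\beta},Q_{\beta\alpha}\in\E$.
\end{lemma}

\pf We may assume $\beta(h_\alpha)=-1$, and we put $n=-\alpha(h_\beta)>0$. On $\G$ we have $[f_\alpha,f_\beta]\phi=0$. So (\ref{two}), applied to $\phi$, gives $\lambda_\beta Q_{\alpha\beta}=\lambda_\alpha Q_{\beta\alpha}$. It is therefore enough to prove that $\Theta=nQ_{\alpha\beta}+Q_{\beta\alpha}$ lies in $\E$.

Put $E=f_\alpha$ and $F=f_\beta$. The Serre relation $[E,[E,F]]=0$ implies
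\[
E^2F=(2EF-FE)E,\qquad E^3F=(3EF-2FE)E^2 .
\]

First let $\alpha$ be of type (i). Put $s=\lambda_\beta/\lambda_\alpha$ and
\[
\chi=\varphi_\alpha^{\,n/(n+2s)}\,P_\alpha^{-s/(2n+4s)}\in\E .
\]
The weight of $\chi$ takes the values $1$ and $0$ on $h_\alpha$ and $h_\beta$. On a general $\alpha$-line, $\chi$ tends to zero at each zero of $\phi$, and there are at least two of these. So $\chi$ is not linear, and $\eta=E^2\chi\ne0$. Both $\eta$ and $F\chi$ are annihilated by $\fn$ and lie in $\E$. The weight of $\eta$ takes the values $-3$ and $2n$. By (\ref{cong}),
\[
0\equiv E^3(F\chi)=(3EF-2FE)\eta\equiv-6\,\Theta\,\eta .
\]
Hence $\Theta\in\E$.

Now let $\alpha$ be of type (ii). Suppose that $\beta$ is also adjacent to $\bar\alpha$. A Dynkin diagram has no cycles, so $\beta=\bar\beta$. This component of the diagram has a nontrivial automorphism, so it is simply laced. Then $\beta$ is of type (i), and we exchange the roles of $\alpha$ and $\beta$.

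So we may assume that $\bar E=f_{\bar\alpha}$ commutes with $E$ and $F$. By Lemma \ref{boundary} there is a monomial $\chi$ with rational exponents in the generators of $S$ whose weight takes the values $1,1,0$ on $h_\alpha,h_{\bar\alpha},h_\beta$. On a general residue $\chi$ is a multiple of $\varphi_\alpha$, so $E\bar E\log\chi=p_\alpha$. The function $F\log\chi$ is annihilated by $\fn$ and by $h_{\bar\alpha}$. Hence $\bar EF\log\chi$ is annihilated by $\fn$, and it lies in $\E$. The weight of $p_\alpha$ takes the values $-2$ and $n$ on $h_\alpha$ and $h_\beta$. By (\ref{cong}),
\[
0\equiv E^2(\bar EF\log\chi)=(2EF-FE)\,p_\alpha\equiv-2\,\Theta\,p_\alpha .
\]
As $0\ne p_\alpha\in\E$, we get $\Theta\in\E$. \qed

\begin{theorem}\label{frame}
All coefficients $Q_{\gamma\gamma'}$ lie in $\E$.
\end{theorem}

\pf We say that $f_\gamma$ has depth $\mathrm{ht}\,\gamma$. Write $Q=\sum_{j\ge2}Q_j$, where $Q_j$ consists of the coefficients with $\mathrm{ht}(\gamma+\gamma')=j$. We prove by induction on $j\geq2$:
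\begin{quote}
The coefficients of $Q_i$ lie in $\E$ for $i<j$, and $D_y\E\subset\E$ if $y$ has depth less than $j$.
\end{quote}
For $j=2$ this is Lemma \ref{stable}. Assume it for $j$.

Let $y,y'\in\fn^-$, and decompose $[y+Qy,\,y'+Qy']=m+t+n$ according to $\g^c=\fn^-\oplus\ft^c\oplus\fn$. The Maurer--Cartan equation gives
\begin{equation}\label{mc}
[D_y,D_{y'}]=D_m+t,\qquad Q(m)=D_y(Qy')-D_{y'}(Qy)+n .
\end{equation}
Let $\delta:\mathcal K\to\CC$ be any linear form which vanishes on $\E$, and put $c=\delta Q_j:\fn^-\to\fn$. We have to show $c=0$.

In the part of degree $j$ of the second equation of (\ref{mc}), all terms lie in $\E$ except those which contain $Q_j$. Hence
\begin{equation}\label{cocycle}
c[y,y']=\big([y,cy']+[cy,y']\big)_{\fn} .
\end{equation}
Now let $y=f_\gamma$ and $y'=f_{\gamma'}$ with $\mathrm{ht}(\gamma+\gamma')=j$. Then $m-[y,y']$ has coefficients in $\E$ and depth less than $j$, and $t=Q_{\gamma\gamma'}h_{\gamma'}-Q_{\gamma'\gamma}h_\gamma$. Apply the first equation of (\ref{mc}) to $\log\psi$, where $\psi\in S$ has weight $\mu$. We get
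\begin{equation}\label{torus}
c_{\gamma'\gamma}\,\mu(h_\gamma)-c_{\gamma\gamma'}\,\mu(h_{\gamma'})=\delta\big(D_{[f_\gamma,f_{\gamma'}]}\log\psi\big).
\end{equation}
The right hand side vanishes for $\psi=\phi$. Recall that the weights $\mu$ span the dual of $\fa$.

For each $\sigma$ of height $j$, let $c^\sigma$ be the part of $c$ with $\gamma+\gamma'=\sigma$. It satisfies (\ref{cocycle}), so it is determined by the vectors $c^\sigma f_\alpha$.

{\it Suppose that $\sigma$ is not a root.} Then the right hand side of (\ref{torus}) is zero. So $c_{\gamma\gamma'}=0$ unless $\gamma'\in\{\gamma,\bar\gamma\}$. In particular $c^\sigma f_\alpha=0$ unless $\sigma=2\alpha$ or $\sigma=\alpha+\bar\alpha$. In these two cases it vanishes by (\ref{QP}) and Lemma \ref{hess}.

{\it Suppose that $\sigma$ is a root.} If $j=2$, then $c^\sigma=0$ by Lemma \ref{adjacent}. Let $j\ge3$, and let $I$ be the set of all $\alpha$ such that $\sigma-\alpha$ is a root. Only the $c^\sigma f_\alpha$ with $\alpha\in I$ can be nonzero.

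Assume first that the roots in $I$ are pairwise orthogonal. For distinct $\alpha,\beta\in I$ the two corresponding subalgebras $\mathfrak{sl}_2$ commute. Since $[f_\alpha,e_\sigma]$ and $[f_\beta,e_\sigma]$ are nonzero, so is $[f_\alpha,[f_\beta,e_\sigma]]$. Therefore the relation $[f_\alpha,c^\sigma f_\beta]=[f_\beta,c^\sigma f_\alpha]$, which follows from (\ref{cocycle}), determines $c^\sigma f_\beta$ from $c^\sigma f_\alpha$. So (\ref{cocycle}) has only a one-dimensional space of solutions of weight $\sigma$, and $c^\sigma y=\kappa[y,e_\sigma]_{\fn}$ for some $\kappa\in\CC$. By the Jacobi identity, the left hand side of (\ref{torus}) is then a nonzero multiple of $\kappa\,\mu(h_\sigma)$. Taking $\psi=\phi$ gives $\kappa=0$.

Assume now that $I$ contains adjacent roots $\alpha,\beta$. The simple factor of $\g^c$ which contains them is not simply laced, for otherwise $\sigma=\alpha+\beta$. So the bar either fixes its simple roots or maps them to another factor. In both cases, restriction to $\fa$ is injective on the span of its roots. In a root system of rank two, the set $I$ of a root of height at least $3$ has one element. Hence $\alpha,\beta,\sigma$ are linearly independent on $\fa$.

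By (\ref{torus}), the expression $\delta(D_{f_\sigma}\log\psi)$ is a linear function $\zeta$ of $\mu$, and we regard $\zeta$ as an element of $\fa^c$. It lies in the span of the restrictions of $\gamma$ and $\gamma'$, for every decomposition $\sigma=\gamma+\gamma'$ into positive roots. So it lies in the span of $\alpha,\sigma$ and in the span of $\beta,\sigma$. Thus it is a multiple of $\sigma$. As $\zeta(\lambda)=0$, we get $\zeta=0$. The restrictions of $\gamma$ and $\gamma'$ are independent, so (\ref{torus}) gives $c^\sigma=0$.

We have shown that the coefficients of $Q_j$ lie in $\E$. The first equation of (\ref{mc}) now shows that $D_{[y,y']}$ preserves $\E$ if $[y,y']$ has depth $j$. This completes the induction. \qed

\section{Homogeneity}

\begin{theorem}\label{main}
Let $N=G/K$ have small multiplicities, and let $\F$ be a singular Riemannian foliation with closed leaves and $W_\F=W$. Then the leaves of $\F$ are the orbits of a closed connected subgroup $H\subset G$.
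\end{theorem}

\pf Let $H$ be the identity component of the group of all elements of $G$ which fix $A$ pointwise. Its orbits lie in the leaves. The algebra $A$ is closed under complex conjugation, and the symbol map is injective and equivariant. So $H^c$ is the identity component of the group of all elements of $G^c$ which fix $S$ pointwise.

Let $\psi_i(g)=\ell_i(gv_{\lambda_i})$ be the generators of $S$. We claim that for every $v\in V_{\lambda_i}$ the function $g\mapsto\ell_i(gv)$ on $\G$ lies in $\E$. This is true for $v=v_{\lambda_i}$. Moreover,
\[
\ell_i(gf_\alpha v)=D_\alpha\big(\ell_i(gv)\big)-\ell_i\big(g\,Q(f_\alpha)v\big).
\]
Since $Q(f_\alpha)\in\fn$ raises weights, the claim follows from Lemma \ref{stable} and Theorem \ref{frame} by descending induction on the weight of $v$.

So the map $\G\to\bigoplus V_{\lambda_i}^*$, $g\mapsto(\ell_i\circ g)_i$, has all its coordinates in $\E$. If $g$ and $g'$ have the same image, then $g'g^{-1}$ fixes $S$ pointwise. Thus each fibre is contained in finitely many orbits of $H^c$. Hence every $H$-invariant regular function on $G^c/U$ is algebraic over the coordinates of this map, and so it lies in $\E$.

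In particular $\E$ contains the algebra $S'$ of symbols of $R^H$. Let $\alpha_1,\dots,\alpha_n$ represent the pairs $\{\alpha,\bar\alpha\}$ of type (i) with $\alpha\ne\bar\alpha$. By Lemma \ref{hess}, $\E$ is algebraic over the field generated by $S$ and $P_{\alpha_1},\dots,P_{\alpha_n}$. So it has transcendence degree at most $k+n$. The algebra $S'$ is annihilated by $\mathfrak m$, while the $P_{\alpha_i}$ have linearly independent weights on $\mathfrak m$. Hence they are algebraically independent over $S'$, and $S'$ has transcendence degree at most $k$.

The argument after Lemma \ref{graded} applies to $R^H$, with the average over $H$ in place of $\Av$. It shows that the transcendence degree of $S'$ is that of $R^H$, which is the cohomogeneity of $H$. So the principal orbits of $H$ have codimension at most $k$. Each principal orbit in $N_0$ is therefore open and closed in its leaf, hence equal to it. Such orbits fill a dense subset of $N$. Both the leaf and the orbit through a point $x$ depend continuously on $x$ in the Hausdorff metric. So they agree for all $x$. \qed

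Call a plane $\Pi\subset\mathfrak p$ {\it general} if the preimage of $\Pi^c$ in $K^c/M^c\times\fa^c_{reg}$ is nonempty and connected. This variety is irreducible and dominates $\mathfrak p^c$. By Bertini's irreducibility theorem, the general planes contain a nonempty Zariski open subset of the Grassmannian. We translate this notion to all tangent spaces by $G$.

\begin{corollary}\label{cor}
Let $N$ have small multiplicities. Then $W_\F=W$, and $\F$ is homogeneous, in each of the following cases:

{\rm1.} The normal space at a regular point $x$ contains the tangent space $g_*\fa$ of a maximal flat.

{\rm2.} The normal space at a regular point $x$ contains a general plane.

{\rm3.} Some leaf is a point $p$. In this case $H$ is contained in the isotropy group of $p$.
\end{corollary}

\pf The normal spaces depend continuously on regular points. So we can approximate $x$ by points $x'\in N_0\cap N'$. Every path of regular vectors in the complexified normal space at $x$ can then be approximated by a path in $\Hh^c_{x'}$, and so can its lifts.

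1. By continuity, (D) holds, so section 3 applies. Let $X\in\fa^+$ and $w\in W$. Join $X$ to $wX$ in the connected set $\fa^c_{reg}$, and apply $g_*$. The resulting path lifts to a path with constant first component $gM^c$. Approximate it by a path in $\Hh^c_{x'}$ with real end points. The lift of the new path lies in one component of $\tilde\Hh$, and this component meets both $\Omega$ and $w\Omega$. By Lemma \ref{boundary}, $\tilde Z_0=w\tilde Z_0$.

2. Finitely many loops in the complexified plane have monodromies which generate $W$. Approximating loops in $\Hh^c_{x'}$ have the same monodromies. So $\tilde\Hh$ is connected, and $\tilde Z$ is irreducible.

3. Choose $x\in N_0$, and write $p=go$ and $x=g\exp(Y)o$ with $Y\in\fa$. Every geodesic through $p$ is normal to all leaves it meets. If $\exp\RR X$ is dense in $\exp\fa$, the tangent vectors of $g\exp(tX)o$ accumulate at $(g\exp Y)_*X$. Such $X$ span $\fa$. So the normal space at $x$ contains $(g\exp Y)_*\fa$, and we are in case 1. \qed

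\noindent{\bf Remark}\hspace{0.3cm} Under the hypotheses of Theorem \ref{main}, let $L$ be any leaf and $\xi\in\bot_pL$. The leaf through $\exp\xi$ is the partial tube $\exp(H\xi)$ around $L$, and the fibre of $H\xi$ over $p$ is the orbit of $\xi$ under the slice representation. Thus Br\"uck's description of equifocal submanifolds by partial tubes with homogeneous fibres holds for these foliations, although their normal bundles need be neither flat nor abelian.

\medskip\noindent{\bf Examples}
\begin{enumerate}
\item {\it Homogeneous examples.} The orbits of any closed connected subgroup of $K$ satisfy condition 3. If $N$ is a Lie group with maximal torus $T_1$, then every almost free action of a subtorus of $T_1\times T_1$ satisfies condition 1 at the identity. Indeed, there is a Cartan subalgebra orthogonal to that of $T_1$; for $SU(n)$ one can take the circulant matrices. Conversely, let a Riemannian submersion with connected fibres from a simply connected compact Lie group $G_1$ have one horizontal maximal torus. By Corollary \ref{cor}, its fibres are the orbits of a subgroup of $G_1\times G_1$.

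\item {\it Inhomogeneous examples.} The inhomogeneous isoparametric families in spheres of \cite{FKM} satisfy condition 1, since a sphere has rank one. So the hypothesis on the multiplicities cannot be omitted. Their pullbacks under $Spin(n)\to S^{n-1}$ are inhomogeneous foliations of Lie groups of arbitrarily large rank. Their normal vectors are skew-symmetric matrices of rank two, so $\tilde Z$ is empty. Hence the hypothesis $W_\F=W$ cannot be omitted either.
\end{enumerate}

\noindent{\bf Open questions:}
\begin{enumerate}
\item For a compact simple Lie group, can $W_\F=W$ be weakened to (D), that is, to the existence of one normal geodesic at a regular point which is dense in a maximal torus?
\item Does Theorem \ref{main} hold in all irreducible spaces of rank at least three?
\item One can define $W_\F$ also when no normal vector is regular. Is $\F$ homogeneous whenever this group is irreducible of rank at least three?
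\end{enumerate}

\end{document}
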